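# A short proof of the local law and bulk universality for sparse random Laplacians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Landon proved a local law and GOE bulk universality for Laplacian-type random matrices, including Erdős–Rényi Laplacians with $p\ge N^{-1+\delta}$. We give a short proof of both theorems under the same hypotheses. A stopped martingale replaces their high-order resolvent expansion and graphical moment estimates. An implicit smoothing of the eigenvalues replaces their level repulsion argument. For universality we use, as they do, the theorem of Landon and Yau on a deterministic matrix plus a small GOE matrix. The proof also gives the correlation functions at fixed energy.

## 1. Introduction

### 1.1 The theorems

Let $h_{ab}$, $1\le a<b\le N+1$, be independent real random variables with

$$\mathbb E h_{ab}=0,\qquad \mathbb E h_{ab}^2=\frac1N,\qquad \mathbb E|h_{ab}|^p\le \frac{c_p}{Nq^{p-2}}\quad(p\ge3),\tag{1}$$

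where $N^\beta\le q\le N^{1/2}$ and $\beta>0$ is fixed. The associated *Laplacian-type matrix* is

$$H=-\sum_{a<b}h_{ab}\,v_{ab}v_{ab}^{\mathsf T},\qquad v_{ab}=e_a-e_b .$$

Its off-diagonal entries are the $h_{ab}$, and its rows sum to zero. For a symmetric matrix $A$ of size $N+1$, let $\hat A$ be its compression to $\mathbf 1^\perp$, written in a fixed orthonormal basis. The nontrivial eigenvalues of $H$ are $\lambda_1(\hat H)\le\dots\le\lambda_N(\hat H)$.

Throughout, $z=E+i\eta$ with $\eta>0$, $Z$ is a standard Gaussian, and $X$ is an $N\times N$ GOE matrix with $\mathbb EX_{ij}^2=(1+\delta_{ij})/N$. Let $m=m(z)\in\mathbb C^+$ solve

$$m=\mathbb E\,(Z-z-m)^{-1}.\tag{2}$$

This is the Stieltjes transform of the free convolution $\rho$ of the Gaussian law and the semicircle law $\rho_{sc}$. Let $\gamma_i$ and $\gamma_i^{sc}$ be the $(i-\frac12)/N$-quantiles of $\rho$ and $\rho_{sc}$. Put

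$$\Psi=q^{-1}+(N\eta)^{-1/2}.$$

An event holds *with overwhelming probability* (w.o.p.) if its probability is at least $1-N^{-D}$ for every $D$ and all large $N$. We write $Y\prec Y'$, or $Y=O_\prec(Y')$, if $|Y|\le N^\nu Y'$ w.o.p. for every $\nu>0$. Such statements are uniform in the indices, in $z$, and in the laws satisfying (1). We write $\|\cdot\|_{\max}$ for the largest modulus of an entry.

**Theorem 1 (local law).** *Fix $L>0$ and $\tau\in(0,1)$. Let $\mathbf D$ be the set of $z$ with $|E|\le N$ and $N^{-1+\tau}\le\eta\le N$ that satisfy at least one of*

$$|E|\le L,\qquad \eta\ge2,\qquad |E|\ge N^\tau .$$

*Let $\Delta$ be a deterministic real diagonal matrix with $\|\Delta\|\le 1/q$. Put $G=(H+\Delta-z)^{-1}$, $s=N^{-1}\operatorname{tr}G$ and $g_i=(H_{ii}-z-m)^{-1}$. Then*

$$\sup_{z\in\mathbf D}\ \Psi^{-1}\Big(|s-m|+\max_{i,j}|G_{ij}-\delta_{ij}g_i|\Big)\prec1 .$$

Fix $n\geq 1$ and $O\in C_c^\infty(\mathbb R^n)$. Define the gap and correlation observables

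$$P_{i,\varrho}(\lambda)=O\big(N\varrho(\lambda_i-\lambda_{i+1}),\dots,N\varrho(\lambda_i-\lambda_{i+n})\big),$$

$$S_{E,\varrho}(\lambda)=\sum_{j_1,\dots,j_n\text{ distinct}}O\big(N\varrho(\lambda_{j_1}-E),\dots,N\varrho(\lambda_{j_n}-E)\big).$$

Up to a factor tending to $1$, $\mathbb ES_{E,\varrho}$ is the integral of $O$ against the rescaled $n$-point correlation function. It is classical [Me] that $\mathbb ES_{E,\varrho}(\lambda(X))$ converges when $E\to E_0\in(-2,2)$ and $\varrho\to\rho_{sc}(E_0)$. The limit $I(O)$ does not depend on $E_0$.

**Theorem 2 (bulk universality).**

*(a) Fix $\kappa>0$. Uniformly in $\kappa N\le i\le(1-\kappa)N$,*

$$\mathbb EP_{i,\rho(\gamma_i)}(\lambda(\hat H))-\mathbb EP_{i,\rho_{sc}(\gamma_i^{sc})}(\lambda(X))\to0 .$$

*(b) If $(E_N)$ is bounded and $\varrho_N=\rho(E_N)+o(1)$, then $\mathbb ES_{E_N,\varrho_N}(\lambda(\hat H))\to I(O)$.*

These statements contain the two main theorems of Huang and Landon [HL, §2.3]. For their local law, take $\Delta=0$ and $N^\tau$ equal to their parameter $\xi$. (Their displayed entrywise law has a sign misprint. Their proof uses $H_{ii}$, as we do.)

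Since $(E_N)$ is arbitrary, (b) is locally uniform in the energy and can be averaged over any shrinking window $[E-b,E+b]$. This gives their averaged statement, with no lower bound on $b$. That statement implicitly requires the GOE energy to lie in $(-2,2)$. It also requires $b\to0$, because its densities are frozen at the centre of the window. If the density at the running energy is used, (b) covers windows of fixed size too.

### 1.2 Previous work and what is new

The only proof of these theorems that I know is that of [HL]. Fixed-energy universality was obtained later by adding the homogenization theory of Landon, Sosoe and Yau [LSY, §1.1.1].

Two recent works are related but do not give the theorems. The loop-equation criterion of Bourgade and Huang [BH] is verified using a local law, and it gives convergence of the point process near an energy, not the gap at a fixed index. Campbell, Luh and O'Rourke [CLO] treat the extreme eigenvalues of dense Laplacians.

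Our proof has three new ingredients.

1. **Decoupling a row from its minor.** This is the central difficulty of the model, because the removed row reappears on the diagonal of the minor. In [HL] the resolvent is expanded to arbitrarily high order, and all moments of all terms are bounded using partitions, coloured graphs and spanning trees. We insert the entries of the row one at a time. This gives three exact recursions, which one stopping time controls (Lemma 3). No large deviation bound for quadratic or higher forms is needed.

2. **One comparison for both observables.** In [HL], gaps require a level repulsion estimate, its transfer along a flow, and third-order eigenvalue perturbation formulas from [HLY]. Correlation functions require a separate comparison theorem. We replace the eigenvalues by the quantiles of the Cauchy-smoothed spectral measure and differentiate implicitly (Lemma 6). We use neither level repulsion nor rigidity for $H$.

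3. **Fixed energy from averaged energy.** The Gaussian Laplacian contains a random multiple of the identity. This shift performs the energy average by itself, so [LSY] is not needed.

We keep from [HL] the Schur complement bootstrap, the three-step strategy of Erdős, Schlein, Yau and Yin, and the decomposition (16), which we reprove. The interpolation in Proposition 7 is the continuity argument of Bourgade and Yau [BY]. Resolvent martingales appear in dynamical proofs of local laws [SW, HK], where the whole matrix and the spectral parameter evolve. Cauchy smoothing of counting functions is used in [EYY, §6]. Regularized eigenvalues, constructed differently and using optimal rigidity, appear in [LLM].

## 2. Tools

We use three outside results, besides the GOE limit above. None of them concerns Laplacians.

**Burkholder–Rosenthal inequality** [HH, Theorem 2.12]. For martingale differences $d_a$ and $p\ge2$,

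$$\mathbb E\Big|\sum_a d_a\Big|^p\le C_p\,\mathbb E\Big(\sum_a\mathbb E\big[|d_a|^2\mid\mathcal F_{a-1}\big]\Big)^{p/2}+C_p\sum_a\mathbb E|d_a|^p.\tag{3}$$

**Free convolution** [Bi]. Let $f$ be the Stieltjes transform of a probability measure, and let $T>0$. The equation $\zeta=f(z+T\zeta)$ has a unique solution in $\mathbb C^+$, and this solution is the Stieltjes transform of a continuous probability density. For a symmetric $N\times N$ matrix $V$, put $m_V(z)=N^{-1}\operatorname{tr}(V-z)^{-1}$. Let $\rho_{V,T}$ be the density obtained from $f=m_V$.

**Theorem A** (Landon–Yau [LY, Theorems 2.4 and 2.5], special case). *Fix $0<3\varepsilon<\omega\le1/8$, and put $\ell=N^{-1+\varepsilon}$ and $T=N^{-1+\omega}$. Let $V=V_N$ be deterministic symmetric matrices with $\|V\|\le N^2$, and let $E_*=E_*(N)$ be real. Suppose that, for constants $c,C>0$,*

$$c\le\operatorname{Im}m_V(z)\le C\qquad\text{for }|E-E_*|\le1,\quad \ell\le\eta\le10 .$$

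*Put $\lambda=\lambda(V+\sqrt T X)$ and $\varrho=\rho_{V,T}(E_*)$.*

*(a) If $\kappa N\le i\le(1-\kappa)N$, and $E_*$ and $E_*'$ are the $i/N$-quantiles of $\rho_{V,T}$ and $\rho_{sc}$, then $\mathbb EP_{i,\varrho}(\lambda)-\mathbb EP_{i,\rho_{sc}(E_*')}(\lambda(X))\to0$.*

*(b) If $U$ is independent and uniform on $[-\ell,\ell]$, then $\mathbb ES_{E_*+U,\varrho}(\lambda)\to I(O)$.*

In [LY], $V$ is diagonal. This is no restriction, because the law of $X$ is orthogonally invariant.

**Resolvent identities.** Let $B$ be real symmetric, $R=(B-z)^{-1}$, $v$ a real vector and $x\in\mathbb R$. The Ward and Sherman–Morrison identities are

$$|Rv|^2=\frac{\operatorname{Im}v^{\mathsf T}Rv}{\eta},\qquad (B-xvv^{\mathsf T}-z)^{-1}=R+\frac{x}{1-x\,v^{\mathsf T}Rv}\,Rvv^{\mathsf T}R.\tag{4}$$

Next let $G=(A-z)^{-1}$ with $A$ real symmetric. Let $R$ be the resolvent of $A$ with row and column $k$ removed, and put $x=(A_{ak})_{a\ne k}$ and $y=Rx$. Schur's formulas state that, for $i,j\ne k$,

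$$G_{kk}^{-1}=A_{kk}-z-x^{\mathsf T}Rx,\qquad G_{ik}=-G_{kk}y_i,\qquad G_{ij}=R_{ij}+G_{kk}y_iy_j.\tag{5}$$

Hence $\operatorname{tr}G-\operatorname{tr}R=G_{kk}(1+y^{\mathsf T}y)$, while $|\operatorname{Im}G_{kk}^{-1}|=\eta(1+|y|^2)$. So *compression to a hyperplane changes the trace of the resolvent by at most $1/\eta$*. By (4), the same bound holds for a rank-one perturbation.

**Martingale sums.** Let $x_1,\dots,x_N$ be independent and satisfy (1). Suppose that $u_a\in\mathbb C$ depends only on $x_1,\dots,x_{a-1}$, that $|u_a|\le C$, and that $N^{-1}\sum_a|u_a|^2\le\alpha^2$ with $\alpha$ deterministic. Then

$$\sum_a u_ax_a\prec\alpha+\frac1q,\qquad \sum_a u_a\Big(x_a^2-\frac1N\Big)\prec\frac1q,\qquad \max_a|x_a|+\sum_a|x_a|^3\prec\frac1q.\tag{6}$$

Indeed, (3) bounds the $L^p$ norms of the first two sums by $C_p(\alpha+q^{-1+2/p})$ and $C_p/q$. Markov's inequality with large $p$ gives the first two claims, and also $x_a\prec1/q$. The last claim follows because the second gives $\sum_a x_a^2\prec1$.

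## 3. Decoupling a row from its minor

**Lemma 3.** *Let $x=(x_1,\dots,x_N)$ have independent entries satisfying (1). Let $B$ be a deterministic real symmetric matrix, and let $\eta\ge N^{-1+\tau}$. Put*

$$R^0=(B-z)^{-1},\qquad R=(B-\operatorname{diag}(x)-z)^{-1}.$$

*If $\|R^0\|_{\max}\le K$ for a constant $K$, then, uniformly in $B$ and $z$,*

$$\|R-R^0\|_{\max}+\|Rx\|_{\max}+\big|x^{\mathsf T}Rx-N^{-1}\operatorname{tr}R\big|\prec\Psi .$$

*Proof.* Superscripts denote time. Put $x^a=(x_1,\dots,x_a,0,\dots,0)$ and

$$R^a=(B-\operatorname{diag}(x^a)-z)^{-1},\qquad y^a=R^ax^a,\qquad Q^a=(x^a)^{\mathsf T}y^a,\qquad \theta_a=\frac{x_a}{1-x_aR^{a-1}_{aa}} .$$

Then $y^0=0$, $Q^0=0$, and

$$\begin{aligned}
R^a_{ij}-R^{a-1}_{ij}&=\theta_a\,R^{a-1}_{ia}R^{a-1}_{aj},\\
y^a_i-y^{a-1}_i&=\theta_a\,(1+y^{a-1}_a)R^{a-1}_{ia},\\
Q^a-Q^{a-1}&=\theta_a\,(2+y^{a-1}_a)y^{a-1}_a+(\theta_a-x_a).
\end{aligned}\tag{7}$$

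The first line is (4). Each later line follows from the preceding one by multiplying by $x^a=x^{a-1}+x_ae_a$ and using $x_a\theta_aR^{a-1}_{aa}=\theta_a-x_a$.

Let $\xi=N^\nu$, with $\nu>0$ so small that $\xi^2\Psi\le1$. Let $J$ be the first time $a$ at which one of the bounds

$$\|R^a-R^0\|_{\max}\le\xi\Psi,\qquad \|y^a\|_{\max}\le\xi^2\Psi\tag{8}$$

fails, and put $J=N$ if there is no such time. The event $\{a\le J\}$ depends only on $x_1,\dots,x_{a-1}$, and on it (8) holds at time $a-1$. In particular $|R^{a-1}_{aa}|\le K+1$. Hence w.o.p.

$$\theta_a=x_a+x_a^2R^{a-1}_{aa}+O(|x_a|^3)\qquad\text{for all }a\le J.$$

If the coefficients $u_a\mathbf 1_{a\le J}$ satisfy the hypotheses of (6), it follows that

$$\sum_{a\le J}u_a(\theta_a-x_a)=\frac1N\sum_{a\le J}u_aR^{a-1}_{aa}+O_\prec\Big(\frac1q\Big),\qquad \sum_{a\le J}u_a\theta_a\prec\alpha+\frac1q.\tag{9}$$

The second bound follows from the first, Cauchy–Schwarz and (6).

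We apply (9) to the three lines of (7). By Ward's identity, $N^{-1}\sum_a|R^0_{ia}|^2\le K\Psi^2$.

*First line.* For $a\le J$, the coefficient of $\theta_a$ has modulus at most

$$(|R^0_{ia}|+\xi\Psi)(|R^0_{aj}|+\xi\Psi)\le(K+1)(|R^0_{ia}|+|R^0_{aj}|)+\Psi .$$

So we may take $\alpha=C\Psi$, and $\|R^J-R^0\|_{\max}\prec\Psi$.

*Second line.* The coefficient has modulus at most $2(|R^0_{ia}|+\xi\Psi)$. So we may take $\alpha=C\xi\Psi$, and $\|y^J\|_{\max}\prec\xi\Psi$.

Thus w.o.p. (8) still holds at time $J$. This forces $J=N$, with (8) valid at all times.

*Third line.* The coefficient $(2+y_a^{a-1})y_a^{a-1}$ has modulus at most $3\xi^2\Psi$. Using both parts of (9), and then (8), we get

$$Q^N=\frac1N\sum_aR^{a-1}_{aa}+O_\prec(\xi^2\Psi)=\frac1N\operatorname{tr}R^N+O_\prec(\xi^2\Psi).$$

Since $\nu$ is arbitrarily small, the lemma follows. ∎

## 4. Proof of the local law

Write $w=z+m(z)$. We first check that equation (2) is stable.

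**Lemma 4.** *We have $|m|\le1$. For each $L$ there is $c\in(0,1)$ such that*

$$\operatorname{Im}w\ge c,\qquad |\mathbb E(Z-w)^{-2}|\le1-c\qquad\text{whenever }|E|\le L\text{ or }\eta\ge2.\tag{10}$$

*On bounded subsets of $\mathbb C^+$, $m$ is Lipschitz and $\operatorname{Im}m$ is bounded away from zero. In particular, $\rho$ is continuous and positive.*

*Proof.* The imaginary part of (2) gives

$$\mathbb E|Z-w|^{-2}=\operatorname{Im}m/\operatorname{Im}w<1,\tag{11}$$

so $|m|\le1$ by Cauchy–Schwarz. For $\eta\ge2$, (10) is immediate.

Let $|E|\le L$ and $\eta\le2$, and let $\varphi$ be the Gaussian density. If $\operatorname{Im}w\le1$, the event $|Z-\operatorname{Re}w|\le\operatorname{Im}w$ contributes at least $\varphi(L+2)/\operatorname{Im}w$ to (11). So $w$ lies in the compact set

$$\{|w|\le L+3,\ \operatorname{Im}w\ge\varphi(L+2),\ \mathbb E|Z-w|^{-2}\le1\}.$$

On this set $|\mathbb E(Z-w)^{-2}|<1$, because the argument of $(Z-w)^{-2}$ is not almost surely constant. Compactness gives (10).

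Differentiating (2) gives $m'=(1+m')\,\mathbb E(Z-w)^{-2}$, so $|m'|\le1/c$ for $|E|\le L$. Finally, $\operatorname{Im}m\ge c\,\mathbb E|Z-w|^{-2}$ there, which is bounded below for bounded $z$. ∎

**Lemma 5.** *For $z\in\mathbf D$ we have $N^{-1}\sum_ig_i-m\prec1/q$. Moreover, w.o.p. $\max_i|g_i|\le1/c$ and $|N^{-1}\sum_ig_i^2|\le1-c/2$.*

*Proof.* If $\phi$ and its first three derivatives are bounded by a constant, then

$$\frac1N\sum_i\phi(H_{ii})=\mathbb E\phi(Z)+O_\prec(1/q).\tag{12}$$

To see this, reveal the $h_{ab}$ one at a time. Each affects two diagonal entries, so the martingale differences of the left side are at most $CN^{-1}(|h_{ab}|+\mathbb E|h_{ab}|)$. By (3), the left side is within $O_\prec(N^{-1/2})$ of its mean. Next replace the $N$ summands of $H_{ii}$ by Gaussians one at a time. Taylor's formula bounds the change in $\mathbb E\phi(H_{ii})$ at each step by $C/(Nq)$. This proves (12).

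If $|E|\le L$ or $\eta\ge2$, the lemma follows from (10) and (12) with $\phi(x)=(x-w)^{-1}$ and $\phi(x)=(x-w)^{-2}$.

Suppose $|E|\ge N^\tau$. By (6), w.o.p. $\max_i|H_{ii}|\le N^\tau/4$, so $\max_i|g_i|\le2N^{-\tau}$. This gives the last two claims. For the first, use $\phi(x)=\chi(N^{-\tau}x)/(x-w)$, where $\chi$ is a smooth cutoff equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. The cutoff changes $\mathbb E(Z-w)^{-1}$ by at most $N\,\mathbb P(|Z|>N^\tau/4)$, which is negligible. ∎

*Proof of Theorem 1.* Removing row and column $k$ from $H+\Delta$ leaves $B_k-\operatorname{diag}(x)$, where $x=(H_{ak})_{a\ne k}$ and $B_k$ is independent of $x$. Put

$$\Gamma(z)=\max_k\|(B_k-z)^{-1}\|_{\max},\qquad \Omega(z)=\{\Gamma\le2/c,\ |s-m|\le1/\log N\}.$$

Fix $z\in\mathbf D$. We claim that on $\Omega(z)$,

$$|s-m|+\max_{i,j}|G_{ij}-\delta_{ij}g_i|\prec\Psi,\qquad \Gamma\le1/c+O_\prec(\Psi).\tag{13}$$

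For each $k$, apply Lemma 3 conditionally on $B_k$, on the event $\|(B_k-z)^{-1}\|_{\max}\le2/c$. This event depends only on $B_k$ and contains $\Omega(z)$. By (5), the trace bound following it, and $|\Delta_{kk}|\le\Psi$, we get

$$G_{kk}^{-1}=g_k^{-1}-(s-m)+O_\prec(\Psi).$$

Since $|g_k|\le1/c$ w.o.p., we can invert this:

$$G_{kk}=g_k+g_k^2(s-m)+O(|s-m|^2)+O_\prec(\Psi).$$

Summing over $k$ and using Lemma 5 gives

$$\Big(1-\frac1N\sum_kg_k^2+O\Big(\frac1{\log N}\Big)\Big)(s-m)\prec\Psi .$$

The first factor has modulus at least $c/4$ w.o.p. Hence $s-m\prec\Psi$ and $G_{kk}-g_k\prec\Psi$. The other two formulas in (5), with Lemma 3, give $G_{ik}\prec\Psi$ and $(B_k-z)^{-1}_{ij}=G_{ij}+O_\prec(\Psi)$ for $i,j\ne k$. This proves (13).

It remains to remove the condition $\Omega(z)$. The functions $s$, $m$, $g_i$ and all resolvent entries are analytic and bounded by $2/\eta$. They are therefore $O(N^2)$-Lipschitz on $\{\eta\ge1/N\}$. Take an $N^{-4}$-net in $\mathbf D$ of polynomial size, and fix a small $\nu>0$. W.o.p., at every net point, $\Omega$ implies (13) with errors at most $N^\nu\Psi$.

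For any $z\in\mathbf D$, the segment from $E+iN$ to $z$ lies in $\mathbf D$. Follow it downwards by net points, with steps at most $3N^{-4}$. At the first point $\Omega$ holds trivially. By Lipschitz continuity, (13) at one point implies $\Omega$ at the next. So (13) holds at all these points, and hence at $z$. ∎

## 5. Adding a small Gaussian component

We turn to Theorem 2. Decreasing $q$ weakens (1), so we may assume $q=N^\beta$ with $\beta\le1/4$. For (a) it suffices to treat an arbitrary sequence $i=i_N$. Let $\Phi$ denote either $P_{i,\rho(\gamma_i)}$ or $S_{E_N,\varrho_N}$. We always have $|\Phi|\le CN^n$, so the complement of an event of overwhelming probability contributes $o(1)$ to its expectation.

Choose $L$ so that $[-L+3,L-3]$ contains every $E_N$ and has $\rho$-mass greater than $1-\kappa/2$. Put

$$\varepsilon=\frac{\beta}{200n},\qquad \ell=N^{-1+\varepsilon},\qquad T=N^{-1+\beta/2},\qquad \mathbf D_0=\{|E|\le L,\ \ell\le\eta\le10\}.$$

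Call a symmetric $N\times N$ matrix $V$ *regular* if $\|V\|\le N^2$ and $|m_V-m|\le N^{-\varepsilon/4}$ on $\mathbf D_0$. For large $N$, regular matrices have two properties.

- **(R1)** On $\mathbf D_0$, $|m_V|\le2$ and $\operatorname{Im}m_V$ is bounded below, by Lemma 4. The upper bound at $\eta=\ell$ shows that each interval of length $\ell$ in $[-L,L]$ contains $O(N^\varepsilon)$ eigenvalues.
- **(R2)** The eigenvalues $\lambda_i,\dots,\lambda_{i+n}$ lie in $[-L+3,L-3]$. Indeed, along any sequence of regular matrices $m_V\to m$ on an open set, so the spectral measures converge weakly to $\rho$.

### 5.1 Smoothed eigenvalues

Put $\delta=N^{-1-(n+1)\varepsilon}$ and $\eta_0=N^{-2\varepsilon}\delta$. For any symmetric $V$, the function

$$\mathcal N(E)=\sum_{j=1}^N\Big(\frac12+\frac1\pi\arctan\frac{E-\lambda_j(V)}{\eta_0}\Big)$$

increases from $0$ to $N$ with positive derivative. It is smooth in $(E,V)$, being the trace of an analytic function of $E-V$. Hence the equations

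$$\mathcal N(\mu_j)=j-\tfrac12\qquad(1\le j\le N)$$

define smooth functions $\mu_j(V)$, even where eigenvalues collide. Set $F(V)=\Phi(\mu(V))$. For a real vector $v$ with $|v|^2=2$, let $\partial_v$ denote differentiation along $x\mapsto V-xvv^{\mathsf T}$, and put $f(z)=v^{\mathsf T}(V-z)^{-1}v$.

**Lemma 6.**

*(i) If $V$ is regular, then $|F(V)-\Phi(\lambda(V))|\le CN^{-\varepsilon}$.*

*(ii) For $r\le3$ and every $V$, $|\partial_v^rF(V)|\le N^{C}$. If $V$ is regular and $f=O(1)$ on $\mathbf D_0$, then $|\partial_v^rF(V)|\le CN^{61n\varepsilon}$.*

*Proof.* (i) Let $|E|\le L-1$. The $j$-th summand of $\mathcal N(E)$ differs from $\mathbf 1_{\lambda_j\le E}$ by at most $\eta_0/|\lambda_j-E|$. Splitting $[-L,L]$ into intervals of length $\ell$ and using (R1), we find

$$\sum_{j:\,|\lambda_j-E|\ge\delta}\frac{\eta_0}{|\lambda_j-E|}\le C\eta_0\Big(\frac{N^\varepsilon}{\delta}+N\log N\Big)<\frac12 .$$

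Therefore

$$\#\{j:\lambda_j\le E-\delta\}-\tfrac12<\mathcal N(E)<\#\{j:\lambda_j<E+\delta\}+\tfrac12 .$$

Taking $E=\mu_j$, or $E=\lambda_j\pm\delta$, gives

$$|\mu_j-\lambda_j|\le\delta\qquad\text{whenever }\mu_j\text{ or }\lambda_j\text{ lies in }[-L+2,L-2].\tag{14}$$

Call a term of $\Phi$ *active* if its argument, evaluated at $\lambda$ or at $\mu$, lies in the support of $O$. (The gap observable has only one term.) By (R1), (R2) and (14), there are $O(N^{n\varepsilon})$ active terms, and (14) applies to all their indices. So the error is $O(N^{n\varepsilon}\cdot N\delta)=O(N^{-\varepsilon})$.

(ii) Regard $\mathcal N$ as a function of $u=NE$ and $x$. With $z=E+i\eta_0$,

$$\pi\,\partial_u\mathcal N=\operatorname{Im}m_V,\qquad \pi\,\partial_x\mathcal N=\operatorname{Im}f,\qquad \partial_xf=f^2 .$$

Both $m_V$ and $f$ are Stieltjes transforms of positive measures. Any such transform $\psi$ satisfies $|\psi^{(r)}(z)|\le r!\,\eta^{-r}\operatorname{Im}\psi(z)$ for $r\ge1$. The case $r=1$ shows that $\eta|\psi|$ is nondecreasing in $\eta$. Also, $\eta^{-1}\operatorname{Im}\psi$ is nonincreasing in $\eta$.

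Suppose that $M\ge(N\eta_0)^{-1}$ and that

$$|m_V|,\ |f|\le M,\qquad \operatorname{Im}m_V\ge1/M\qquad\text{at }z=\mu_j+i\eta_0.\tag{15}$$

At this point, every partial derivative of $\mathcal N$ of order $r\in\{1,2,3\}$ is $O(M^r)$, and $\partial_u\mathcal N\ge1/(\pi M)$. Differentiating $\mathcal N(\mu_j)=j-\frac12$ three times shows that the first three derivatives of $N\mu_j$ are $O(M^2)$, $O(M^7)$ and $O(M^{12})$. By the chain rule, a term of $\Phi$ whose indices all satisfy (15) contributes $O(M^{12})$ to $\partial_v^rF$.

For arbitrary $V$, some eigenvalue lies within distance $1$ of $\mu_j$. Otherwise $\mathcal N(\mu_j)$ would be within $N\eta_0<\frac12$ of an integer. So (15) always holds with $M=2N/\eta_0$, which gives the polynomial bound.

Now let $V$ be regular and $f=O(1)$ on $\mathbf D_0$. Only active terms contribute to the derivatives. For their indices, (R1) and the two monotonicity properties give (15) with $M=C\ell/\eta_0=CN^{(n+4)\varepsilon}$. The total is $O(N^{n\varepsilon}M^{12})=O(N^{61n\varepsilon})$. ∎

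### 5.2 The comparison

Let $W$ be an independent Laplacian-type matrix with Gaussian entries, and put $H_t=\sqrt{1-t}\,H+\sqrt t\,W$. Its off-diagonal entries $h_{ab}(t)$ satisfy (1), with constants independent of $t$.

**Proposition 7.** $\mathbb E\Phi(\lambda(\hat H_T))-\mathbb E\Phi(\lambda(\hat H))\to0$.

*Proof.* Fix $t\le T$ and $a<b$, and write $h=h_{ab}(t)$ and $v=v_{ab}\in\mathbf 1^\perp$. Apply Theorem 1 with $\tau=\varepsilon$, and the trace bound for compressions. Simultaneously on $\mathbf D_0$, we get $m_{\hat H_t}-m\prec N^{-\varepsilon/2}$ and, w.o.p.,

$$f=v^{\mathsf T}(\hat H_t-z)^{-1}v=v^{\mathsf T}(H_t-z)^{-1}v=O(1).$$

Also $\|H_t\|\prec N$. Thus $\hat H_t$ is regular w.o.p. By Lemma 6(i), it suffices to compare the expectations of $F$.

Let $\phi_{ab}(x)$ be the value of $F(\hat H_t)$ when $h$ is replaced by $x$. By (4), this replacement changes $m_{\hat H_t}$ by at most $N^{-\varepsilon}$ on $\mathbf D_0$, and it turns $f$ into $f/(1-(x-h)f)$. Since $h\prec1/q$, w.o.p. the hypotheses of the second bound in Lemma 6(ii) hold for all $|x|\le|h|$. So

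$$Y:=\sup_{|x|\le|h|}|\phi_{ab}'''(x)|$$

is $O(N^{61n\varepsilon})$ w.o.p., and is always at most $N^C$.

For $t>0$ we have $\dot h=(W_{ab}/\sqrt t-h)/(2(1-t))$. Gaussian integration by parts therefore gives

$$\frac{d}{dt}\mathbb EF(\hat H_t)=\frac1{2(1-t)}\sum_{a<b}\mathbb E\Big[\frac1N\phi_{ab}''(h)-h\,\phi_{ab}'(h)\Big].$$

Expand each bracket at $0$. The function $\phi_{ab}$ is independent of $h$, and $\mathbb Eh=0$, $\mathbb Eh^2=1/N$. So the terms containing $\phi'_{ab}(0)$ and $\phi''_{ab}(0)$ have total expectation zero. The remainder is at most

$$\mathbb E\big[(|h|/N+|h|^3)\,Y\big]\le \frac{CN^{61n\varepsilon}}{Nq}.$$

Summing over $a<b$ and integrating over $[0,T]$ gives $O(TN^{1+61n\varepsilon}/q)=O(N^{61n\varepsilon-\beta/2})=o(1)$. ∎

## 6. Proof of Theorem 2

By Proposition 7, it suffices to prove the theorem for $\hat H_T$.

**Step 1: extracting a GOE matrix.** For $u,v\perp\mathbf 1$,

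$$\mathbb E\,(u^{\mathsf T}Wu)(v^{\mathsf T}Wv)=\frac1{2N}\sum_{a,b}(u_a-u_b)^2(v_a-v_b)^2=\frac{2(u^{\mathsf T}v)^2}{N}+\frac{N+1}{N}\sum_au_a^2v_a^2+\frac{|u|^2|v|^2}{N}.$$

Let $D$ be diagonal, with independent centred Gaussian entries of variance $(N+1)/N$. The three terms on the right are the corresponding covariances for $X$, $\hat D$ and $N^{-1/2}Z\cdot\mathrm{Id}$. A centred Gaussian law is determined by its covariance. So, with $H,D,X,Z$ independent,

$$\hat H_T\overset{d}{=}V+\sqrt T\,X+\sigma Z,\qquad V=\sqrt{1-T}\,\hat H+\sqrt T\,\hat D,\qquad \sigma=\sqrt{T/N}=N^{-1+\beta/4}.\tag{16}$$

The matrix $V$ is regular w.o.p. Indeed, $\Delta=\sqrt{T/(1-T)}\,D$ satisfies $\|\Delta\|\le1/q$ w.o.p., because $\beta\le1/4$. Conditionally on $D$, Theorem 1 applies to $H+\Delta$, with $L+1$ in place of $L$. On $\mathbf D_0$, compression adds an error at most $N^{-\varepsilon}$. Rescaling by $\sqrt{1-T}$ adds an error $O(T)$, because $m$ is Lipschitz.

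In Steps 2–4 we condition on a regular $V$. The conclusions hold along every sequence of regular matrices, and hence uniformly over them.

**Step 2: the density.** On $\{|E|\le L-1,\ 0<\eta\le1\}$ we have $\operatorname{Im}m\ge2c_0$ for some $c_0>0$. Fix $z$ in this set. If $|\zeta-m(z)|\le c_0$, then $z+T\zeta\in\mathbf D_0$, because $c_0T\ge\ell$. Hence

$$|m_V(z+T\zeta)-m(z)|\le N^{-\varepsilon/4}+CT .$$

By Brouwer's theorem, $\zeta\mapsto m_V(z+T\zeta)$ has a fixed point within $N^{-\varepsilon/4}+CT$ of $m(z)$. By uniqueness, it is the Stieltjes transform of $\rho_{V,T}$ at $z$. So $\rho_{V,T}\to\rho$ weakly and, letting $\eta\downarrow0$, uniformly on $[-L+1,L-1]$.

Theorem A applies, with $\omega=\beta/2$, at every $|E_*|\le L-1$, by (R1). To change normalizations we use the following bound. There is a fixed nonnegative $\tilde O\in C_c^\infty(\mathbb R^n)$ such that

$$|O(rx)-O(x)|\le|r-1|\,\tilde O(x)\qquad\text{for }x\in\mathbb R^n,\ \tfrac12\le r\le2.\tag{17}$$

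**Step 3: gaps.** Let $E_*$ be the $i/N$-quantile of $\rho_{V,T}$. Since $\rho$ is continuous and positive, Step 2 gives $E_*-\gamma_i\to0$ and $\rho_{V,T}(E_*)/\rho(\gamma_i)\to1$. Likewise $\rho_{sc}(E_*')/\rho_{sc}(\gamma_i^{sc})\to1$. The shift $\sigma Z$ does not affect gaps. So Theorem A(a) and (17) prove part (a).

**Step 4: averaged correlation functions.** Condition also on $Z$. We may assume $|\sigma Z|\le N^{-1/2}$, since this holds w.o.p. Put $E_*=E_N-\sigma Z$. By Step 2, $\varrho_N/\rho_{V,T}(E_*)\to1$. Apply Theorem A(b) to both $O$ and $\tilde O$, use (17), and remove the conditioning. With $\Phi=S_{E_N,\varrho_N}$, we obtain

$$\mathbb E\,\Phi\big(\lambda(V+\sqrt TX+\sigma Z-U)\big)\to I(O).\tag{18}$$

**Step 5: removing the average.** Since $|U|\le\ell$, the total variation distance between the laws of $\sigma Z-U$ and $\sigma Z$ is at most $\ell/\sigma=N^{\varepsilon-\beta/4}$. So we can couple $(Z,U)$ with a standard Gaussian $Z'$, independently of $(V,X)$, so that $\sigma Z-U=\sigma Z'$ outside an event of probability at most $N^{\varepsilon-\beta/4}$.

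Both $V+\sqrt TX+\sigma Z$ and $V+\sqrt TX+\sigma Z'$ have the law of $\hat H_T$, which is regular w.o.p. By (R1), the observable in (18) and $\Phi(\lambda(V+\sqrt TX+\sigma Z'))$ are both $O(N^{n\varepsilon})$ w.o.p. Their expectations therefore differ by $O(N^{(n+1)\varepsilon-\beta/4})=o(1)$. Hence $\mathbb E\Phi(\lambda(\hat H_T))\to I(O)$, which proves part (b). ∎
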